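\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}

\title{Length functions of lemniscates and Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsova and Tkachev proved that, between critical levels, the
derivatives of the weighted length of the lemniscate $\ln|f(z)|=t$
form a Hamburger moment sequence, and that this length is a bilateral
Laplace transform of a positive measure. We obtain their theorem in
full from one application of Parseval's identity. The proof exhibits
the measure, which turns out to be discrete, so the theorems of
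Hamburger and Bernstein are not needed.
\end{abstract}

\noindent\textbf{Keywords:} lemniscate, length function, Hamburger
moment sequence, exponential convexity, Parseval's identity.

\section{Introduction}

For an analytic function $f$ and a real number $t$, we write $E_f(t)$
for the set where $\ln|f(z)|=t$, and $|E_f(t)|$ for its length.

Interest in these lengths goes back to Erd\H{o}s, Herzog and Piranian
\cite[Problem~12]{EHP}, who asked whether $z^d-1$ maximizes $|E_P(0)|$
among monic polynomials $P$ of degree $d$. Eremenko and Hayman
\cite{EH} showed that some maximizer has all its critical points on the
lemniscate, and Fryntov and Nazarov \cite{FN} showed that $z^d-1$ is a
local maximizer. Tao \cite{Tao} answered the question affirmatively for
large $d$. A recent preprint of Zhang \cite{Zhang} presents a
computer-assisted proof for all $d$.

The dependence of the length on the level $t$ was studied by Kuznetsova
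and Tkachev \cite{KT}; see also the survey \cite{Rich}. They found an
infinite family of inequalities for its derivatives. The first
nontrivial one expresses logarithmic convexity, which is also known for
level curves of harmonic functions in ring domains (see \cite{AV} and
the references there to Alessandrini and Longinetti). For the whole
family, the only proof we know of is the original one. The purpose of
this note is to give a simpler proof.

\subsection{Main results}

We keep the setting of \cite{KT}.

\begin{definition}
Let $f$ be analytic, let $I=(a,b)$ with $-\infty\le a<b\le+\infty$, and
let $\U$ be a component of $\{z: a<\ln|f(z)|<b\}$. We call $(\U,f,I)$ a
\emph{regular lemniscate region} if $ff'\neq0$ in $\U$ and each level
$E(t)=E_f(t)\cap\U$, $t\in I$, is a nonempty compact set.
\end{definition}

As in \cite{KT}, we use the fact that $\ln|f|:\U\to I$ is then proper.
It is taken there as evident from the definition, and
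Remark~\ref{rem:proper} supplies a verification. Put $g=f/f'$. For $w$
analytic in $\U$ define
\[
L_w(t)=\int_{E(t)}|w|^2\,|dz|,\qquad
w_{[0]}=w,\qquad w_{[j+1]}=2g\,w_{[j]}'+g'\,w_{[j]}.
\]
Thus $L_1(t)$ is the length of $E(t)$. The main theorem of \cite{KT}
reads as follows.

\begin{theorem}[{\cite[Theorem~1]{KT}}]\label{th:main}
For every regular lemniscate region $(\U,f,I)$ and every $w$ analytic
in $\U$, the function $L_w$ belongs to $C^\infty(I)$, and
\begin{equation}\label{eq:deriv}
L_w^{(k)}(t)=\int_{E(t)}\re\bigl(\overline{w_{[k-j]}}\,w_{[j]}\bigr)\,|dz|,
\qquad 0\le j\le k,\quad t\in I.
\end{equation}
At each $t\in I$ the numbers $L_w^{(k)}(t)$, $k\ge0$, are the moments
of a positive measure on the real line, and all the Hankel matrices
$\bigl(L_w^{(j+l)}(t)\bigr)_{j,l=0}^{p}$ are positive semidefinite.
\end{theorem}

We shall read it off from a single formula.

\begin{theorem}\label{th:series}
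Under the same hypotheses there are an integer $n\ge1$, independent of
$w$, and numbers $\mu_m\ge0$, $m\in\Z$, such that
\begin{equation}\label{eq:series}
\int_{E(t)}\overline{w_{[l]}}\,w_{[j]}\,|dz|
=\sum_{m\in\Z}\Bigl(\frac mn\Bigr)^{j+l}\mu_m\,e^{mt/n}
\qquad (j,l\ge0,\ t\in I).
\end{equation}
\end{theorem}

The case $j=l=0$ contains the Laplace representation and the analytic
continuation of \cite[Corollaries~1--3]{KT}, in a more precise form.

\begin{corollary}\label{cor:laplace}
Let $\sigma$ be the measure with mass $\mu_m$ at the point $m/n$. Then
\[
L_w(t)=\int_{-\infty}^{+\infty}e^{xt}\,d\sigma(x),\qquad t\in I,
\]
and $L_w$ extends analytically to the strip $a<\re t<b$.
\end{corollary}

\begin{corollary}\label{cor:poly}
Let $P$ be a polynomial of degree $d\ge1$, and let $I$ be an open
interval containing no critical value of $\ln|P|$. Then on $I$ the
function $|E_P(t)|$ is the bilateral Laplace transform of a positive
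measure carried by $\frac1{n_1}\Z\cup\dots\cup\frac1{n_q}\Z$, for some
positive integers with $n_1+\dots+n_q=d$.
\end{corollary}

The proof in \cite{KT} first derives two differentiation formulae for
integrals over level sets of a harmonic function, using the Stokes and
co-area formulae. It evaluates them by computing the gradient and the
Laplacian of $|w^2g|$, and reaches \eqref{eq:deriv} through
polarization and an induction on the order of the derivative. The
measures then come from the existence theorems of Hamburger and
Bernstein. None of these steps occurs below. We parametrize $\U$ by
$\ln f$, expand one function in a Laurent series, and apply Parseval's
identity.

The device of expanding the square root of the derivative of a
conformal map is classical. It goes back at least to Carleman
\cite{Car}, and Osserman and Schiffer \cite{OS} used it on annuli. The
closest precedent is in \cite{KT} itself, whose Theorem~4 obtains in
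this way the series for $|E_P(t)|$ when $P$ is a polynomial and $t$
lies above all critical levels. What we add is that the device works on
every regular region and for every weight, and that it turns the
operator $w\mapsto w_{[1]}$ into twice the ordinary derivative. This
last fact, identity \eqref{eq:key}, accounts for all of
\eqref{eq:deriv}.

\section{Proof of the main results}

\subsection{Preliminaries}

Let $S$ denote the strip $a<\re s<b$.

\begin{lemma}\label{lem:param}
There are an integer $n\ge1$ and an analytic map $\varphi:S\to\U$ with
$f(\varphi(s))=e^s$ which has period $2\pi in$ and induces a bijection
of $S/2\pi in\Z$ onto $\U$. In particular, $\varphi(t+i\theta)$ runs
once through $E(t)$ as $\theta$ runs through $[0,2\pi n)$.
\end{lemma}

\begin{proof}
We use the basic facts on coverings \cite[\S\S4--5]{For}. The map $f$
is a proper local homeomorphism from $\U$ to the annulus $A=\exp S$, so
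it is a covering with a finite number $n$ of sheets. Since $\U$ is
connected, the universal covering $\exp:S\to A$ factors as
$f\circ\varphi$, where $\varphi$ identifies $\U$ with the quotient of
$S$ by a subgroup of index $n$ in the deck group $2\pi i\Z$. The only
such subgroup is $2\pi in\Z$. Locally $\varphi=f^{-1}\circ\exp$, so
$\varphi$ is analytic.
\end{proof}

\subsection{The series for $L_w$}

\begin{proof}[Proof of Theorem~\ref{th:series}]
Differentiating $f(\varphi(s))=e^s$ gives $\varphi'=g\circ\varphi\ne0$.
Hence $\varphi'$ has an analytic square root $r$ in the strip $S$.
Differentiating $r^2=g\circ\varphi$ gives $2r'=(g'\circ\varphi)\,r$.
For any $v$ analytic in $\U$ put $Tv=(v\circ\varphi)\,r$. Then
\begin{equation}\label{eq:key}
2(Tv)'=\bigl((2gv'+g'v)\circ\varphi\bigr)\,r=Tv_{[1]}.
\end{equation}

Since $r^2$ has period $2\pi in$, we have $r(s+2\pi in)=\pm r(s)$ with
a constant sign. So $Tw$ has period $4\pi in$; that is, it is an
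analytic function of $e^{s/(2n)}$ in an annulus. Write its Laurent
series and differentiate $j$ times, using \eqref{eq:key}:
\begin{equation}\label{eq:laurent}
Tw(s)=\sum_{m\in\Z}c_m\,e^{ms/(2n)},\qquad
Tw_{[j]}(s)=\sum_{m\in\Z}\Bigl(\frac mn\Bigr)^{j}c_m\,e^{ms/(2n)}.
\end{equation}
For $0\le\theta<4\pi n$ the point $z=\varphi(t+i\theta)$ runs twice
through $E(t)$, and $|dz|=|r|^2\,d\theta$. By Parseval's identity,
\begin{align*}
\int_{E(t)}\overline{w_{[l]}}\,w_{[j]}\,|dz|
&=\frac12\int_0^{4\pi n}
  \overline{Tw_{[l]}(t+i\theta)}\;Tw_{[j]}(t+i\theta)\,d\theta\\
&=2\pi n\sum_{m\in\Z}\Bigl(\frac mn\Bigr)^{j+l}|c_m|^2e^{mt/n}.
\end{align*}
This is \eqref{eq:series} with $\mu_m=2\pi n|c_m|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and
Corollary~\ref{cor:laplace}]
For $j=l=0$, formula \eqref{eq:series} says that
$L_w(t)=\sum_m\mu_me^{mt/n}$ on $I$. This is a Laurent series in
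$e^{t/n}$, absolutely convergent for every $t\in I$. Its sum is
therefore analytic in $S$, which proves the corollary, and it may be
differentiated termwise:
\[
L_w^{(k)}(t)=\sum_{m\in\Z}\Bigl(\frac mn\Bigr)^{k}\mu_me^{mt/n}
=\int_{-\infty}^{+\infty} x^k\,e^{xt}\,d\sigma(x).
\]
The first equality, compared with \eqref{eq:series} for $l=k-j$, gives
\eqref{eq:deriv}. The second shows that the derivatives are the moments
of $e^{xt}d\sigma(x)$. Finally, for real $\xi_0,\dots,\xi_p$,
\[
\sum_{j,l=0}^pL_w^{(j+l)}(t)\,\xi_j\xi_l
=\int_{-\infty}^{+\infty}\Bigl(\sum_{j=0}^p\xi_jx^j\Bigr)^2
e^{xt}\,d\sigma(x)\ge0. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:proper}
Here is why compactness of the levels makes $\ln|f|:\U\to I$ proper.
Along the flow $\dot z=g(z)$ in $\U$, the function $\ln|f|$ grows with
unit speed. A component $\gamma$ of a level is a closed curve, so the
times for which the flow is defined on all of $\gamma$ form an open
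interval $J$. The flow carries $\gamma$ onto components of other
levels, and these sweep out an open set $V(\gamma)\cong\gamma\times J$.
If two such sets meet, they share a level curve and therefore coincide.
As $\U$ is connected, $\U=V(\gamma)$. As no level is empty,
$\U\cong\gamma\times I$, with $\ln|f|$ the projection onto $I$. This
projection is proper.
\end{remark}

\subsection{Polynomial lemniscates}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Over the annulus $A=\exp S$, the polynomial $P$ is a covering with $d$
sheets. The components $\U_1,\dots,\U_q$ of $P^{-1}(A)$ are therefore
regular lemniscate regions, and their numbers of sheets satisfy
$n_1+\dots+n_q=d$. Apply Corollary~\ref{cor:laplace} with $w=1$ to each
component and add the results.
\end{proof}

All assertions of Theorem~\ref{th:main} are preserved under addition,
so they too hold for the possibly disconnected set $P^{-1}(A)$.

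\section{Applications}

Nothing in this section is needed for the proofs above.

\subsection{An explicit length function}

The hypergeometric formula of \cite[Theorem~3]{KT} is derived there
from a differential equation. It can also be read off from
\eqref{eq:laurent}. Let $\nu$ be a positive integer, let $\alpha$ be
real, and suppose that
\[
F(\zeta)=\int_0^\zeta(1-u^\nu)^{-2\alpha}\,du
\]
is univalent in the unit disk. This holds for $|\alpha|\le\frac12$,
because then $\re F'>0$. Take $f(z)=F^{-1}(Cz)$ with $C\ne0$, and
$I=(-\infty,0)$. Then $n=1$ and $\varphi(s)=F(e^s)/C$. With
$(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$, the binomial series
gives
\[
r(s)=C^{-1/2}e^{s/2}(1-e^{\nu s})^{-\alpha}
=C^{-1/2}\sum_{j\ge0}\frac{(\alpha)_j}{j!}\,e^{(2\nu j+1)s/2}.
\]
Since $T1=r$, we obtain for $t<0$
\[
|E(t)|=\frac{2\pi}{|C|}\sum_{j\ge0}
\Bigl(\frac{(\alpha)_j}{j!}\Bigr)^2e^{(2\nu j+1)t}
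=\frac{2\pi e^t}{|C|}\;{}_2F_1(\alpha,\alpha;1;e^{2\nu t}).
\]

\subsection{The structure of $\sigma$}

The same expansion identifies all the measures that can occur.

\begin{proposition}
Let $(\U,f,I)$ be a regular lemniscate region, and let $n$ be as in
Lemma~\ref{lem:param}. The functions $L_w$, with $w$ analytic in $\U$,
are exactly the sums
\[
\sum_{m\ \mathrm{odd}}\mu_me^{mt/n},\qquad \mu_m\ge0,
\]
that converge on $I$. In particular, $n^2L_w''\ge L_w$.
\end{proposition}

\begin{proof}
By Hopf's theorem \cite{Hopf}, the tangent of a smooth simple closed
curve turns through $\pm2\pi$. The tangent vector of $E(t)$ is
$i\varphi'=ir^2$, so $r(s+2\pi in)=-r(s)$. Then $Tw$ also changes sign
under this shift, and $c_m=0$ for even $m$. The inequality follows
because $m^2\ge1$ for odd $m$.

Conversely, let such a sum be given, and put
\[
h(s)=\sum_{m\ \mathrm{odd}}\sqrt{\frac{\mu_m}{2\pi n}}\;e^{ms/(2n)}.
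\]
The terms of this Laurent series are bounded at each point of $S$, so
it converges to an analytic function in $S$. The quotient $h/r$ has
period $2\pi in$. By Lemma~\ref{lem:param} it equals $w\circ\varphi$
for some $w$ analytic in $\U$. Thus $Tw=h$, and $L_w$ is the given sum.
\end{proof}

For $w=1$, the inequality $n^2L_w''\ge L_w$ is the planar case of an
inequality of Osserman and Schiffer \cite{OS}.

\begin{thebibliography}{99}

\bibitem{AV}
Adamowicz, T., Veronelli, G.: Isoperimetric inequalities and geometry
of level curves of harmonic functions on smooth and singular surfaces.
arXiv:2104.06198 (2021)

\bibitem{Car}
Carleman, T.: Zur Theorie der Minimalfl\"achen. \textit{Math. Z.}
\textbf{9}, 154--160 (1921)

\bibitem{EHP}
Erd\H{o}s, P., Herzog, F., Piranian, G.: Metric properties of
polynomials. \textit{J. Analyse Math.} \textbf{6}, 125--148 (1958)

\bibitem{EH}
Eremenko, A., Hayman, W.: On the length of lemniscates.
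\textit{Michigan Math. J.} \textbf{46}, 409--415 (1999)

\bibitem{For}
Forster, O.: Lectures on Riemann Surfaces. Graduate Texts in
Mathematics, vol.~81. Springer, New York (1981)

\bibitem{FN}
Fryntov, A., Nazarov, F.: New estimates for the length of the
Erd\H{o}s--Herzog--Piranian lemniscate. arXiv:0808.0717 (2008)

\bibitem{Hopf}
Hopf, H.: \"Uber die Drehung der Tangenten und Sehnen ebener Kurven.
\textit{Compositio Math.} \textbf{2}, 50--62 (1935)

\bibitem{KT}
Kuznetsova, O.S., Tkachev, V.G.: Length functions of lemniscates.
\textit{Manuscripta Math.} \textbf{112}, 519--538 (2003);
arXiv:math/0306327

\bibitem{OS}
Osserman, R., Schiffer, M.: Doubly-connected minimal surfaces.
\textit{Arch. Rational Mech. Anal.} \textbf{58}, 285--307 (1975)

\bibitem{Rich}
Richards, T.J.: Some recent results on the geometry of complex
polynomials: the Gauss--Lucas theorem, polynomial lemniscates, shape
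analysis, and conformal equivalence. arXiv:1910.01159 (2019)

\bibitem{Tao}
Tao, T.: The maximal length of the Erd\H{o}s--Herzog--Piranian
lemniscate in high degree. arXiv:2512.12455 (2025)

\bibitem{Zhang}
Zhang, T.: A proof of the Erd\H{o}s--Herzog--Piranian lemniscate
conjecture. arXiv:2611.12830 (2026)

\end{thebibliography}
\end{document}
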